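\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\fH}{\mathfrak H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Regular foliations by curves on threefolds]{Rational Connectedness and Regular Foliations by Curves on Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Touzet's conjecture predicts that an everywhere regular foliation by curves $\cF$ on a rationally connected manifold $X$ is a $\PP^1$-bundle. We prove this for threefolds whenever $\cF$ has a rational first integral, whenever $K_X+5K_\cF$ is not big, and whenever $K_\cF^2\equiv 0$. Neither positivity of $-K_X$ nor abundance of $K_\cF$ is assumed, and rational connectedness may be weakened to: $\pi_1(X)$ is finite and $\chi(\cO_X)>0$. The proof rests on two results valid for arbitrary projective threefolds. The first bounds $\chi(\cO_X)$ by the volume of $K_X+5K_\cF$, unless $\cF$ projects to a regular foliation in lower dimension. The second says that a fibration by transversely hyperbolic leaf closures is quasi-smooth.
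\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An everywhere regular foliation on a projective manifold is subject to strong global restrictions. If the leaves are compact, they are the fibres of a quasi-smooth fibration, that is, one whose fibres all have smooth reduction. Amerik and Campana \cite{AC} proved that such a family of canonically polarised leaves is isotrivial when its orbifold base is special.

Much less is known if the leaves are not assumed to be compact. The basic test case is that of a rationally connected manifold. Touzet has conjectured that a regular foliation on it is algebraic, with rationally connected leaves (see \cite{Dr}, \cite{Fi}). For surfaces this follows from Brunella's classification \cite{Br}. Druel \cite{Dr} proved it for weak Fano manifolds, and Figueredo \cite{Fi} for foliations of codimension one on threefolds with nef anticanonical bundle. Analogues in positive characteristic are studied in \cite{FMST}. Beyond surfaces, these results depend on the positivity of $-K_X$, which most rationally connected manifolds lack.

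We consider here foliations by curves on threefolds, with no assumption on $-K_X$. Our main result (Theorem \ref{main}) is that the conjecture holds unless all three of the following conditions are met: $K_X+5K_\cF$ is big, $K_\cF^2\not\equiv0$, and the leaf through a very general point is Zariski dense. We do not settle this remaining case, so that the conjecture stays open in dimension three.

The proof has two parts. In \S\ref{scontr} we contract only those extremal rays of $X$ on which $K_\cF$ is trivial. This preserves both the smoothness of $X$ and the regularity of $\cF$. On the resulting model we compare Bott's vanishing theorem with Miyaoka's inequality for a twist of the cotangent bundle (\S\ref{schern}). No section of $K_\cF$ is needed, which matters because abundance fails for foliations. Adjoint divisors mixing $K_X$ and $K_\cF$ are studied in \cite{SS}, and Miyaoka's inequality is applied to twisted cotangent bundles, for another purpose, in \cite{Ho}.

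The second part concerns the family of Zariski closures of the leaves. Unlike a family of compact leaves, it has no a priori reason to be quasi-smooth. In \S\ref{sqs} we show, using Touzet's uniformisation theorem \cite{To}, that it is quasi-smooth in the only transcendental case left by the first part. An argument on fundamental groups then concludes.

\section{Regular foliations by curves. Blow-ups of leaves.}\label{sreg}

Varieties are complex, and fibrations have connected fibres. Let $X$ be a connected projective manifold. A \emph{regular foliation by curves} is a line subbundle $\cF\subset T_X$. Its canonical bundle is $K_\cF=\cF^*$, and its normal bundle is $N_\cF=T_X/\cF$. We say that $\cF$ \emph{is a $\PP^1$-bundle} if it is the relative tangent bundle of a smooth morphism with fibres $\PP^1$.

A \emph{rational first integral} is a non-constant rational function which is constant on the leaves. If there is none, the leaf through a very general point is Zariski dense \cite{Bon}.

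\begin{lemma}\label{nef}
Either $K_\cF$ is nef, or $\cF$ is a $\PP^1$-bundle.
\end{lemma}

\begin{proof}
If $K_\cF$ is not nef, then $\cF$ is ample on some curve. A regular foliation which is ample on a curve has rationally connected leaves (\cite{BM}, \cite{KST}). The leaves are thus copies of $\PP^1$. They have trivial holonomy, and Reeb stability gives the smooth morphism.
\end{proof}

Suppose that $\dim X=3$. Near each point there are coordinates $(x,y,z)$ in which $\cF$ is generated by $\partial_x$. An invariant algebraic curve is therefore a disjoint union of compact leaves. The blow-up of a compact leaf is locally the product of the $x$-disc with the blow-up of a point in the $(y,z)$-bidisc. So $\cF$ lifts to a regular foliation, whose canonical bundle is the pull-back of $K_\cF$.

\begin{lemma}\label{resolve}
Suppose that $\dim X=3$ and that $\cF$ has a rational first integral. After finitely many blow-ups of compact leaves, there is a fibration $f:X\to B$ onto a smooth curve, constant on the leaves, all of whose fibres have simple normal crossing support.
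\end{lemma}

\begin{proof}
Locally the first integral is a meromorphic function of $(y,z)$. Its indeterminacy locus is thus a finite union of compact leaves, and so is the singular locus of any reduced invariant divisor. Blowing up these leaves performs, on each transversal, the point blow-ups which resolve a meromorphic function or a curve on a surface, so the process terminates. We first resolve the first integral and take the Stein factorisation. We then make the finitely many singular fibres normal crossing, and finally blow up the curves along which a component meets itself.
\end{proof}

\section{The main results}

\begin{theorem}\label{main}
Let $X$ be a smooth projective threefold with finite fundamental group and $\chi(\cO_X)>0$. Let $\cF$ be a regular foliation by curves on $X$ which is not a $\PP^1$-bundle. Then:

1. $K_X+5K_\cF$ is big, and $K_\cF^2\not\equiv0$.

2. $\cF$ has no rational first integral. In particular, the leaf through a very general point is Zariski dense.
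\end{theorem}

A rationally connected manifold is simply connected and has $\chi(\cO_X)=1$. Moreover, if $K_X+5K_\cF$ is big and $-K_X$ is pseudo-effective, then $K_\cF$ is big. Hence:

\begin{corollary}
A regular foliation by curves $\cF$ on a smooth rationally connected projective threefold $X$ is a $\PP^1$-bundle in each of the following cases:

1. $\cF$ has a rational first integral.

2. $K_X+5K_\cF$ is not big.

3. $K_\cF^2\equiv 0$.

4. $-K_X$ is pseudo-effective and $K_\cF$ is not big.
\end{corollary}

The first half of Theorem \ref{main} comes from the following alternative, proved in \S\ref{schern}.

\begin{theorem}\label{ineq}
Let $\cF$ be a regular foliation by curves on a smooth projective threefold $X$, with $K_\cF$ nef. At least one of the following holds:

1. There is a fibration $X\to Y$ onto a smooth curve or a smooth surface, under which $\cF$ projects to a regular foliation by curves with nef canonical bundle.

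2. One has
$$\tfrac{24}{35}\,\chi(\cO_X)\ \le\ K_\cF^2\cdot(K_X+5K_\cF)\ \le\ \vol(K_X+5K_\cF).$$
\end{theorem}

When $Y$ is a curve, the foliation on $Y$ is $T_Y$ itself, so that $Y$ has positive genus. The second half of Theorem \ref{main} also needs the quasi-smoothness Theorem \ref{qs}.

\section{Fundamental groups. Foliations on surfaces.}\label{ssurf}

We begin with a standard consequence of Reeb stability.

\begin{lemma}\label{pi}
Let $X$ be a projective manifold with finite fundamental group, and $\cG$ a regular foliation of any rank on $X$ with compact leaves. Then the fundamental group of a general leaf $\Lambda$ is virtually solvable.
\end{lemma}

\begin{proof}
The holonomy groups are finite (see \cite{AC}, \S2 and \S7), so $N_\cG$ has a holonomy-invariant hermitian metric. Let $Q\to X$ be its bundle of unitary frames. The foliation lifts to $Q$, with compact leaves and trivial holonomy. By Reeb stability, the lifted leaves are the fibres of a fibre bundle $Q\to Q'$ with fibre $\Lambda$.

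The kernel of $\pi_1(\Lambda)\to\pi_1(Q)$ is a quotient of $\pi_2(Q')$. The kernel of $\pi_1(Q)\to\pi_1(X)$ is a quotient of the fundamental group of a unitary group. Both are abelian.
\end{proof}

Let $\DD$ be the unit disc. We recall the projective case of Brunella's classification.

\begin{theorem}[\cite{Br}]\label{brunella}
A regular foliation by curves $\cG$ on a smooth projective surface $S$ is of one of the following types:

(a) its leaves are the reduced fibres of a fibration;

(b) it is transverse to the general fibre of a rational or elliptic fibration;

(c) it is a linear foliation on an abelian surface;

(d) it is transversely hyperbolic, and its leaves are dense.
\end{theorem}

In type (d), the universal cover of $S$ has a holomorphic submersion $\varphi$ to $\DD$, constant on the leaves and equivariant for a representation $\rho:\pi_1(S)\to\Aut(\DD)$. The Poincar\'e metric induces a metric on $N_\cG^*$, flat along the leaves. Its curvature is a positive multiple of the pull-back $\Theta$ of the Poincar\'e area form. As $\Theta$ is semipositive and nonzero, $\int_S\Theta\wedge\omega>0$ for any K\"ahler form $\omega$.

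\begin{corollary}\label{surf}
Let $(S,\cG)$ be as above, with $K_\cG$ nef.

1. If $K_S+5K_\cG$ is big, then $\cG$ is of type (a) with general leaf of genus at least $2$, or of type (d).

2. In type (d), $\pi_1(S)$ is not virtually solvable.

3. In all cases $\pi_1(S)$ is infinite.
\end{corollary}

\begin{proof}
Since $K_\cG$ is nef, no leaf is rational. In type (b), and in type (a) with elliptic leaves, the general fibre $\ell$ satisfies $K_\cG\cdot\ell=0$ and $K_S\cdot\ell\le0$. Thus $K_S+5K_\cG$ is not big. By the Hodge index theorem, $K_\cG\equiv c\ell$ with $c\geq0$, and so
$$c_2(S)=K_\cG\cdot(K_S-K_\cG)\le0.$$
This forces $b_1(S)>0$. Both conclusions are obvious in type (c). This proves 1, and proves 3 in these cases. For leaves of genus at least $2$ in type (a), assertion 3 follows from Lemma \ref{pi}. In type (d) it follows from 2.

To prove 2, suppose that $\pi_1(S)$ is virtually solvable. After a finite \'etale cover of $S$, the image of $\rho$ fixes a point of the closed disc. The stabiliser of such a point preserves a primitive of the area form: a rotation-invariant one for an interior point, and $du/v$, up to a constant, for the point at infinity of the half-plane $\{u+iv,\ v>0\}$. Then $\Theta$ is exact on the cover, which contradicts $\int\Theta\wedge\omega>0$.
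\end{proof}

\section{Contractions preserving the foliation}\label{scontr}

In this section and the next one, $X$ is a smooth projective threefold, $\cF$ is a regular foliation by curves, and $L:=K_\cF$ is nef.

\begin{lemma}\label{contr}
Let $g:X\to Y$ be the contraction of a $K_X$-negative extremal ray on which $L$ is zero. Then $Y$ is smooth, of positive dimension, and $\cF$ projects to a regular foliation by curves $\cF_Y$ with $g^*K_{\cF_Y}=L$. If $g$ is birational, it is the blow-up of a compact leaf of $\cF_Y$.
\end{lemma}

\begin{proof}
By the contraction theorem, $L=g^*L_Y$ for a line bundle $L_Y$. If $L_Y$ is trivial on an open set $U\subset Y$, then $\cF$ is generated on $g^{-1}(U)$ by a vector field $v$ without zeros. Since $g$ is proper and $g_*\cO_X=\cO_Y$, the field $v$ and its local flow descend to $U$.

We claim that the flow on $U$ has no fixed point. If $y$ were fixed, the flow of $v$ would preserve the reduced fibre $G$ over $y$, and would be complete on $G$. It acts on the ample line bundle $-K_X|_G$, and therefore acts linearly in the embedding of $G$ given by a multiple of this bundle. The Zariski closure of a linear one-parameter group is connected and commutative, so it has a fixed point on $G$ by Borel's fixed point theorem. This point is a zero of $v$, which proves the claim.

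By Mori's classification \cite{Mo}, $g$ is one of the following: a map to a point; the contraction of a divisor to a point; the blow-up of a smooth curve in a smooth threefold; a fibration onto a smooth curve or a smooth surface. The claim excludes the first case. In the birational cases the flow preserves the locus over which $g$ is not an isomorphism. This excludes the second case, and shows that the centre is invariant in the third. The descended vector fields have no zeros and glue to a subbundle $L_Y^{-1}\subset T_Y$.
\end{proof}

\begin{proposition}\label{mmp}
Either the first alternative of Theorem \ref{ineq} holds, or $(X,\cF)$ is obtained by successive blow-ups of compact leaves from a smooth projective threefold $X'$ with a regular foliation $\cF'$ such that $K_{\cF'}$ and $K_{X'}+4K_{\cF'}$ are nef.
\end{proposition}

\begin{proof}
Suppose that $K_X+4L$ is not nef. As $L$ is nef, the cone theorem gives a $K_X$-negative extremal ray on which $K_X+4L$ is negative. It is spanned by a curve $\ell$ with $-K_X\cdot\ell\le4$. The non-negative integer $L\cdot\ell$ is therefore zero, and Lemma \ref{contr} applies. The new foliation has nef canonical bundle. If the contraction is birational, we repeat the argument on $Y$. The Picard number drops at each step.
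\end{proof}

\section{Chern classes, proof of the inequality}\label{schern}

\begin{lemma}\label{bott}
One has $24\,\chi(\cO_X)=-L\cdot c_2(X)-L\cdot(K_X-L)^2$.
\end{lemma}

\begin{proof}
Write $c_i=c_i(X)$. From $c(X)=(1-L)\,c(N_\cF)$ we get
$$c_1(N_\cF)=c_1+L,\qquad c_2(N_\cF)=c_2+c_1L+L^2.$$
By Bott's theorem \cite{Bott}, polynomials of degree greater than $2$ in the Chern classes of $N_\cF$ vanish. Hence
$$0=c_1(N_\cF)c_2(N_\cF)=c_1c_2+Lc_2+L(c_1+L)^2,$$
and $c_1c_2=24\,\chi(\cO_X)$ by Riemann--Roch.
\end{proof}

We shall use two classical results. Let $H_1,H_2$ be ample divisors, and $C$ a general complete intersection of large multiples of them.

\smallskip
\noindent\emph{Bend and break along a foliation} (\cite{SB}, see also \cite{BM}). Suppose that the maximal destabilising subsheaf $\cG\subset T_X$ has positive degree on $C$, and let $M$ be a nef divisor. Then through a general point of $C$ there is a rational curve $R$ with
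$$M\cdot R\le 2\dim(X)\,\frac{M\cdot C}{c_1(\cG)\cdot C}.$$

\smallskip
\noindent\emph{Miyaoka's inequality} (\cite{Mi}, Theorem 6.1). Let $\cE$ be a vector bundle on the threefold $X$ with $c_1(\cE)$ nef, and let $H$ be ample. Suppose that $c_1(\mathcal Q)\cdot H\cdot D\ge0$ for every torsion-free quotient $\mathcal Q$ of $\cE$ and every nef divisor $D$. Then $c_2(\cE)\cdot H\ge0$.

\begin{lemma}\label{c2}
If $K_X+4L$ is nef, then
$$L\cdot c_2(X)+12\,K_X\cdot L^2+108\,L^3\ge0.$$
\end{lemma}

\begin{proof}
Let $\cE=\Omega^1_X\otimes L^{\otimes6}$. Its first Chern class $K_X+18L$ is nef.

Suppose that a torsion-free quotient of $\cE$ has negative degree on a curve $C$ as above. The maximal destabilising subsheaf $\cG$ of $T_X$ then has slope greater than $6L\cdot C\ge0$. In particular $c_1(\cG)\cdot C>6L\cdot C$. Bend and break with $M=L$ gives, through a very general point of $X$, a rational curve $R$ with $L\cdot R<1$, that is, $L\cdot R=0$. A rational curve through a very general point is free, so $K_X\cdot R<0$. This contradicts the nefness of $K_X+4L$.

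Thus $c_1(\mathcal Q)\cdot H_1\cdot H_2\ge0$ for all torsion-free quotients $\mathcal Q$ of $\cE$ and all ample $H_1,H_2$. By continuity this also holds for nef $H_2$. Miyaoka's inequality gives $c_2(\cE)\cdot H\geq0$ for every ample $H$, and hence $c_2(\cE)\cdot L\ge0$. Finally,
$$c_2(\cE)=c_2(X)+12K_XL+108L^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
The blow-up of a compact leaf replaces $L$ by its pull-back, and $K_X+5L$ by its pull-back plus the exceptional divisor. It changes none of the three numbers in the inequality. By Proposition \ref{mmp} we may thus assume that $P:=K_X+4L$ is nef. Substituting $K_X=P-4L$ in Lemmas \ref{bott} and \ref{c2}, we get
\begin{align*}
24\,\chi(\cO_X)&\le (12PL^2+60L^3)-L(P-5L)^2\\
&=22PL^2+35L^3-P^2L\\
&\le35\,L^2(P+L).
\end{align*}
Since $P$ and $L$ are nef, $L^2(P+L)\le(P+L)^3=\vol(K_X+5L)$.
\end{proof}

\section{Quasi-smoothness of the family of leaf closures}\label{sqs}

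\begin{theorem}\label{qs}
Let $\cF$ be a regular foliation by curves on a smooth projective threefold $X$, and $f:X\to B$ a fibration onto a smooth curve, constant on the leaves. Suppose that $\cF$ induces a foliation of type (d) on uncountably many smooth fibres. Then every fibre of $f$ has smooth irreducible reduction.
\end{theorem}

We shall map the fibres to a polydisc quotient. A double curve of a degenerate fibre would be contracted by this map, although it has self-intersection zero.

\subsection{Polydisc quotients}

Let $n\ge2$, and let $\Gamma\subset\Aut(\DD)^n$ be an irreducible lattice. Its projection to the first factor is injective. It is arithmetic \cite{Ma}, so there are only countably many such lattices up to conjugation. If $\Gamma$ is torsion-free, we call $\fH=\DD^n/\Gamma$ a \emph{polydisc manifold}. Its Baily--Borel compactification $\overline\fH$ is projective, and $\overline\fH-\fH$ is finite. The equation $dz_1=0$ defines the \emph{tautological foliation}, of codimension one.

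\begin{lemma}\label{nocurve}
No algebraic curve in a polydisc manifold is tangent to the tautological foliation.
\end{lemma}

\begin{proof}
Let $C$ be the normalisation of such a curve. Its universal cover maps to $\{a\}\times\DD^{n-1}$ for some $a\in\DD$. The image of $\pi_1(C)$ in $\Gamma$ embeds in the stabiliser of $a$, and is thus abelian. So an abelian cover of $C$ carries a non-constant bounded holomorphic function. But a quasi-projective curve is recurrent, and abelian covers of recurrent surfaces carry no non-constant bounded harmonic function \cite{LS}.
\end{proof}

We use Touzet's theorem \cite{To} in the following form. \emph{Let $\cG$ be a foliation of codimension one on a projective manifold $S$. Suppose that $N_\cG^*$ is pseudo-effective, not numerically trivial, and of Kodaira dimension $-\infty$. Then $\cG$ is the pull-back of the tautological foliation by a morphism $S\to\DD^n/\Gamma$ whose image has dimension at least $2$, where $\Gamma$ is an irreducible lattice.} Here $\Gamma$ may have torsion.

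\begin{lemma}\label{unif}
Let $(S,\cG)$ be of type (d). There exist a connected finite \'etale cover $\widetilde S\to S$, a polydisc manifold $\fH$, and a morphism $\widetilde S\to\fH$ with two-dimensional image which sends the leaves into leaves of the tautological foliation.
\end{lemma}

\begin{proof}
We saw in \S\ref{ssurf} that $N_\cG^*$ is semipositive and not numerically trivial. Let $u$ be a section of a positive power of $N_\cG^*$. The function $|u|^2$ is subharmonic along the leaves. It is constant on a leaf through a point of maximum, and hence constant on $S$ by density. As $N_\cG^*$ is not torsion, $u=0$. Touzet's theorem thus gives $\Psi:S\to\DD^n/\Gamma$. It remains to remove the torsion of $\Gamma$.

The coordinate $z_1$ is constant on the fixed locus of any non-trivial element of $\Gamma$. So the preimage $S^0$ of the locus over which $\Gamma$ acts freely is a dense Zariski open subset of $S$. On its universal cover, $\Psi$ lifts to $\DD^n$, with a monodromy $\rho':\pi_1(S^0)\to\Gamma$. Let $\varphi'$ be the first coordinate of this lift. It is non-constant, and constant on the leaves.

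Each leaf of $\cG$ meets $S-S^0$ in a subset which is discrete in the leaf, so the leaves of $\cG|_{S^0}$ are still dense. The critical locus of $\varphi'$ is invariant, and therefore empty. The Schwarzian derivative of $\varphi'$ with respect to the developing map $\varphi$ is thus a holomorphic section $u$ of $(N_\cG^*)^{\otimes2}$ on $S^0$. Its norm is constant along the leaves, hence constant. So $u$ extends to $S$, and $u=0$ by the first paragraph.

Consequently $\varphi'$ is a M\"obius transform of $\varphi$, and the first projection of $\rho'$ factors through $\pi_1(S)$. So does $\rho'$, since this projection is injective on $\Gamma$. Choose a torsion-free subgroup $\Gamma'\subset\Gamma$ of finite index, and let $\widetilde S$ correspond to its preimage in $\pi_1(S)$. Over $S^0$, the map $\Psi$ lifts to a map from $\widetilde S$ to $\fH=\DD^n/\Gamma'$. This lift extends to all of $\widetilde S$, because $\widetilde S$ is normal and $\fH\to\DD^n/\Gamma$ is finite.
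\end{proof}

\subsection{Proof of Theorem \ref{qs}}

As in Lemma \ref{resolve}, we may assume that all fibres have simple normal crossing support, and it suffices to show that they are then irreducible. Indeed, blowing up a compact leaf creates a reducible fibre, so it will follow that no blow-up was made.

\smallskip
\emph{Step 1: the maps of Lemma \ref{unif} fit in a family.}
Over a Zariski open subset of $B$, after a finite base change, $f$ is smooth and has a section. The fundamental group of the fibre has finitely many subgroups of each index. So every finite \'etale cover of a fibre extends to the whole family after a further finite base change, and countably many families of covers are obtained in this way. There are also countably many polydisc manifolds $\fH$.

For each of these choices, the relative scheme of morphisms from the covers to $\overline\fH$ is a countable union of schemes of finite type. The morphisms whose image is two-dimensional and contained in $\fH$, and which send $\cF$ into the tautological foliation, form a locally closed subset. By Lemma \ref{unif} and our assumption, one component of one of these subsets dominates $B$.

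Taking a curve in this component which dominates $B$, we obtain a dense Zariski open set $U\subset B$, a connected finite \'etale cover $\widetilde X_U$ of $f^{-1}(U)$, and a morphism
$$\Psi:\widetilde X_U\to\fH.$$
It sends $\cF$ into the tautological foliation, and has two-dimensional image on the fibres over $U$.

\smallskip
\emph{Step 2: extension to the remaining fibres.}
Let $\widetilde X\to X$ be the normalisation of $X$ in $\widetilde X_U$. The divisor $f^{-1}(B-U)$ is invariant and has normal crossing support. So $X$ has local coordinates $(x,y,z)$ in which $\cF$ is generated by $\partial_x$ and this divisor lies in $\{yz=0\}$. Locally, $\widetilde X$ is then the quotient of a Kummer cover
$$(x,y,z)\mapsto(x,y^m,z^m)$$
by a subgroup of its Galois group.

By Borel's extension theorem \cite{Bor}, a holomorphic map from a product of discs and punctured discs to $\fH$ extends to a holomorphic map from the polydisc to $\overline\fH$. We apply this on the Kummer covers. The extensions are invariant by continuity, and give a morphism $\Psi:\widetilde X\to\overline\fH$.

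On a Kummer cover, near any point sent to $\fH$, the function $z_1\circ\Psi$ is independent of $x$, again by continuity. Since $\overline\fH-\fH$ is finite, Lemma \ref{nocurve} shows that \emph{$\Psi$ contracts every irreducible curve of $\widetilde X$ lying over a compact leaf of $\cF$.}

\smallskip
\emph{Step 3: the Hodge index theorem.}
Let $A$ be the pull-back by $\Psi$ of an ample line bundle, and let $b\in B$. The intersection number of $A^2$ with the fibre of $\widetilde X$ over $b$ is independent of $b$, and positive by Step 1. So this fibre has a component $\widetilde S_1$ with $A^2\cdot\widetilde S_1>0$. Its image $S_1\subset X$ is a component of $f^{-1}(b)$, and is smooth.

Suppose that $f^{-1}(b)$ is reducible. Then $S_1$ meets another component along a compact leaf $C$. The normal bundle of $C$ in $S_1$ carries the Bott connection, so $C^2=0$ on $S_1$. Let $\widetilde C$ be the pull-back of $C$ to a resolution of $\widetilde S_1$. It is a nonzero effective divisor with $\widetilde C^2=0$, and $A\cdot\widetilde C=0$ by Step 2. As $A^2>0$ on this surface, the Hodge index theorem gives a contradiction. \qed

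\section{Proof of Theorem \ref{main}}

By Lemma \ref{nef}, $K_\cF$ is nef. In the first alternative of Theorem \ref{ineq}, $\pi_1(X)$ surjects onto $\pi_1(Y)$. This group is infinite: either $Y$ is a curve of positive genus, or Corollary \ref{surf} applies. So the second alternative holds, and
$$0<K_\cF^2\cdot(K_X+5K_\cF)\le\vol(K_X+5K_\cF).$$
This proves the first assertion.

Suppose now that $\cF$ has a rational first integral. The hypotheses are preserved by blow-ups of compact leaves, so by Lemma \ref{resolve} we may assume that there is a fibration $f:X\to B$ onto a curve, constant on the leaves. On a general fibre $S$, the foliation $\cF$ induces a regular foliation $\cG$ with $K_\cG=K_\cF|_S$ nef, and $K_S+5K_\cG$ is big by the first assertion. By Corollary \ref{surf}, one of the following two cases occurs.

\smallskip
\emph{Uncountably many fibres are of type (a).}
The invariant curves are parametrised by countably many closed subvarieties of the Chow variety of $X$, each of which sweeps out a closed subset of $X$. Countably many proper closed subsets cannot cover uncountably many fibres, so one of these subsets is $X$. Hence all leaves of $\cF$ are compact. A general leaf $C$ has trivial normal bundle, so
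$$6\,(2g(C)-2)=(K_X+5K_\cF)\cdot C>0.$$
Thus $\pi_1(C)$ is not virtually solvable, contrary to Lemma \ref{pi}.

\smallskip
\emph{Uncountably many fibres are of type (d).}
By Theorem \ref{qs}, $f$ is locally a power of a coordinate on $X$. Its reduced fibres are therefore the leaves of a regular foliation of codimension one. By Lemma \ref{pi}, the fundamental group of a smooth fibre is virtually solvable. This contradicts Corollary \ref{surf}. \qed

\section{Two examples}

\subsection{The fundamental group}
Let $S=(C_1\times C_2)/G$ be a Beauville surface: the curves have genus at least $2$, the diagonal action of $G$ is free, and $p_g(S)=q(S)=0$. The threefold $X=S\times\PP^1$ has no holomorphic form of positive degree, so $\chi(\cO_X)=1$. The factor $C_1$ defines on $X$ a regular foliation with compact irrational leaves and $K_\cF^2\equiv0$.

So in Theorem \ref{main} the finiteness of $\pi_1(X)$ cannot be replaced by the absence of holomorphic forms, and the first alternative of Theorem \ref{ineq} cannot be omitted.

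\subsection{Extremal rays of positive degree}
Let $S$ be any smooth projective surface, and $E$ an elliptic curve with a nonzero vector field $\partial$. For $H$ sufficiently ample on $S$, choose $w\in H^0(S,T_S\otimes H)$ with finitely many zeros, and $s\in H^0(S,H)$ vanishing at none of them. Then $w+s\partial$ defines a regular foliation on $X=S\times E$, and $K_\cF$ is the pull-back of $H$. All three numbers in Theorem \ref{ineq} are zero.

Here $K_\cF$ is positive on every rational curve, so that no Mori contraction of $X$ is of the kind considered in Lemma \ref{contr}. This is why we stop the minimal model program at $K_X+4K_\cF$, and handle the remaining rays through Lemma \ref{c2}.

\end{document}
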